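\documentclass[amsfonts,amsmath,amssymb]{revtex4}

\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Average growth and rare volumes on bounded trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Destri and Donetti conjectured that a bounded tree has average connectivity dimension at most two, with equality only for random trees. We prove this for every growth algorithm with finite memory, and show that with infinite memory the average growth is essentially arbitrary. For their random trees we obtain, up to a factor tending to one, the probability that a ball of radius $r$ has volume $v$, from linear to exponentially large $v$. Generically their scaling form holds precisely for $r^{3/2}\ll v\ll r^3/\log r$, and a second scaling function appears when $v$ is of order $r^3$.
\end{abstract}

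\maketitle

\section{Introduction, summary and outlook}

On a crystal lattice the dimension tells how many sites lie within a given distance of any one of them. On the networks that model branched polymers, percolation clusters or fluctuating geometries this number varies from site to site. One then asks how it grows on average, and how likely it is to depart from the average.

Destri and Donetti \cite{DD} studied both questions on {\em bounded} trees, which have bounded coordination and balls with negligible surface. They conjectured that the average connectivity dimension $\bar d_{\rm c}$ of such a tree is at most $2$, and that only random trees reach this value. For a class of random trees whose coordination has variance $2\alpha$ they used a scaling hypothesis to compute the probability that a ball of radius $r$ has $v$ nodes:
\begin{equation}\label{DDform}
 P_r(v)\simeq\frac1{\alpha r^2}\,\Phi\Big(\frac v{\alpha r^2}\Big)\;,\qquad
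 \int_0^\infty\! d\tau\,\Phi(\tau)e^{-\xi\tau}=\frac1{\cosh^2\sqrt\xi}
\end{equation}
Their main formulas, stated for $v\ll r^2$ and $v\gg r^2$, follow by inserting
\begin{equation}\label{DDtails}
 \Phi(\tau)\simeq\frac4{\sqrt\pi}\,\tau^{-3/2}e^{-1/\tau}\quad(\tau\to0)\;,\qquad
 \Phi(\tau)\simeq\pi^2\tau\,e^{-\pi^2\tau/4}\quad(\tau\to\infty)
\end{equation}

Other work indicates that the conjecture needs a further hypothesis. There are trees whose balls all grow with any given exponent larger than one \cite{BS}, or at an intermediate rate \cite{KW}, and statistically homogeneous trees with one end may grow exponentially or very irregularly \cite{Timar,AFH}. As for \eqref{DDform}, it is rigorous in the sense of convergence in distribution \cite{Pakes,Pagnard}, and tail bounds without sharp constants are known \cite{BK,CK}. Local limit theorems and precise deviation estimates exist for the size of a single generation \cite{Mellein,NV,SW,STW}. We know of no such results for the volume.

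After the definitions of section \ref{defs}, in section \ref{average} we prove both parts of the conjecture for all trees grown with finite memory, homogeneous or not. Their average growth function is $\alpha_{\rm eff}r^2+O(r)$, so that $\bar d_{\rm c}$ is $1$ or $2$, and it is $1$ for deterministic algorithms. With infinite memory, bounded trees realize every nondecreasing growth between linear and exponential, up to constant factors in volume and radius.

In section \ref{growth} we determine $P_r(v)$ up to a factor $1+o(1)$. There are four regimes, given by equations \eqref{resI}, \eqref{resII}, \eqref{resIII} and \eqref{resIV}. Together they cover all volumes except those within an arbitrarily small relative distance of the minimum or of the maximum. It follows that, unless one explicit constant vanishes, \eqref{DDform} (with a factor for periodicity) holds precisely in the window
\begin{equation*}
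 r^{3/2}\ll v\ll r^3/\log r
\end{equation*}
At $v$ of order $r^3$ a new scaling function appears, which depends on the whole distribution of the coordination. If the maximal coordination is $m+1$, the upper tail obeys
\begin{equation}\label{logtail}
 \log P_r(v)\simeq-\frac{\pi^2v}{4\alpha\,(r-\log_mv)^2}\;,\qquad r^2\log r\ll v\ll m^r
\end{equation}

The estimates behind these results are proved in the appendices, using two known ideas. One is the analysis of iterated generating functions by Flajolet and Odlyzko \cite{FO82,FO84}; for $v$ of order $m^r$ our argument is essentially their saddle point method. The other is the use of Fatou coordinates to follow an orbit past a perturbed parabolic fixed point \cite{Douady,Shishikura}. The two extreme edges of the distribution, and the joint deviations of volume and surface, are left open.

\section{Basic definitions}\label{defs}

We write $a\simeq b$ if $a/b\to1$, $a\ll b$ if $a/b\to0$, and $a\asymp b$ if $a/b$ stays between positive constants. The positive constants $c$ and $C$ may change from line to line.

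\subsection{Bounded trees and connectivity dimensions}

On an infinite tree let $B(x,r)$ be the ball of radius $r$ around $x$, $v(x,r)$ its number of nodes and $s(x,r)$ the number of nodes at distance exactly $r$. As in \cite{DD}, the tree is {\em bounded} if its coordinations are bounded and $s(x,R)/v(x,R)\to0$. For every fixed $k$ one then has
\begin{equation}\label{folner}
 v(x,R\pm k)\simeq v(x,R)\qquad(R\to\infty)
\end{equation}
The average growth function and the average connectivity dimension are
\begin{equation}\label{avdef}
 \avg{v(r)}=\lim_{R\to\infty}\frac1{v(x,R)}\sum_{y\in B(x,R)}v(y,r)\;,\qquad
 \bar d_{\rm c}=\lim_{r\to\infty}\frac{\log\avg{v(r)}}{\log r}
\end{equation}
and $\avg{s(r)}$ is defined in the same way. The local dimension $d_{\rm c}$ is obtained by using $v(x,r)$ in place of $\avg{v(r)}$.

\subsection{Algorithms with finite memory}

We say that a growth algorithm has {\em finite memory} if it is a branching process with finitely many types and a bounded number of children. Starting from a root $x$, each node independently draws the list of the types of its children, with a law that depends only on its own type. No irreducibility or homogeneity is assumed. This covers the rules that consult the coordinations of a bounded number of ancestors. It also covers deterministic rules such as those for iterated combs, whose $d_{\rm c}$ is arbitrarily large.

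\subsection{Random trees}\label{rtrees}

Let $f_1,\dots,f_{m+1}$ be probabilities with $\sum_z zf_z=2$, $m\ge2$ and $f_{m+1}>0$. Necessarily $f_1>0$. We set
\begin{equation*}
 g(h)=\sum_zf_zh^{z-1}\;,\qquad\alpha=\frac{g''(1)}2\;,\qquad
 \gamma=1-\frac{g'''(1)}{6\alpha^2}\;,\qquad\ell=\gcd\{z-1:f_z>0\}
\end{equation*}
A {\em branch} is a critical Galton--Watson tree with offspring generating function $g$. The random tree of \cite{DD} is described by its spinal decomposition \cite{Kesten,Aldous}. An infinite path starts at the root $x$. With probability $f_z$ the root is linked to $z-1$ branches, and with probability $(z-1)f_z$ each later node of the path is linked to $z-2$ branches. All choices are independent, so this is an algorithm with three types.

We write $P_r(v)=\text{Prob}\,[v(x,r)=v]$. Since $v(x,r)-2$ is the sum of $z-1$ over the nodes of $B(x,r-1)$, only volumes $v\equiv2\pmod\ell$ occur. If $z_0$ is the smallest $z\ge2$ with $f_z>0$, the extreme volumes are
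\begin{equation*}
 v_{\min}\simeq(z_0-1)\,r\;,\qquad v_{\max}\simeq\frac{m+1}{m-1}\,m^r
\end{equation*}

\section{Average growth on bounded trees}\label{average}

\subsection{Densities of types}

Consider an algorithm with finite memory. Let $\E_a$ be the expectation for a process started from type $a$, and $M_{ab}$ the mean number of children of type $b$ of a node of type $a$. The mean size of generation $k$ is $n_k(a)=\sum_b(M^k)_{ab}$. Let $v_a(R)$ count the nodes of type $a$ in $B(x,R)$.

Suppose that $F(y)$ depends only on $y$ and its first $k$ generations of descendants, with their types. Then, almost surely on the event that the tree is infinite,
\begin{equation}\label{lln}
 \sum_{y\in B(x,R)}F(y)=\sum_av_a(R)\,\E_aF+o\big(v(x,R)\big)
\end{equation}
To see this, fix a residue modulo $k$ and grow the tree $k$ generations at a time from the shells with that residue. The pieces placed on the nodes of type $a$, shell after shell, can be read from one sequence of independent identically distributed pieces. The strong law of large numbers, summed over types and residues, gives \eqref{lln}. For each $k$ the functions $F$ form a finite--dimensional space, so \eqref{lln} holds for all of them at once.

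Fix a realization that is infinite, bounded and satisfies \eqref{lln}. Every sequence of radii has a subsequence along which all the ratios $v_a(R)/v(x,R)$ converge. Call the limits $p_a$. If $F$ is the number of children of type $b$, the left side of \eqref{lln} is $v_b(R+1)+O(1)$, and \eqref{folner} gives
\begin{equation}\label{stat}
 \sum_ap_aM_{ab}=p_b
\end{equation}
Thus the children of a type with positive density have types with positive density, and we may discard all other types. Then $Q_{ba}=p_aM_{ab}/p_b$ is a stochastic matrix, which describes the passage from a node to its parent, and
\begin{equation*}
 p_a\,n_k(a)=\sum_bp_b\,(Q^k)_{ba}
\end{equation*}
The powers of a finite stochastic matrix approach a periodic sequence exponentially fast. Hence
\begin{equation}\label{nk}
 n_k(a)\le\frac1{p_a}\;,\qquad\sum_ap_an_k(a)=1\;,\qquad\sum_{k<r}n_k(a)=r\,\bar n(a)+O(1)
\end{equation}
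where $\bar n(a)>0$ exactly when $a$ is a recurrent state of $Q$.

\subsection{The bound on the average dimension}

Assign each ordered pair of nodes at distance $r\ge1$ to the node of their connecting path that is closest to the root (the same decomposition is used in \cite{AFH}). Let $F(y)$ be the number of pairs assigned to $y$. The sum of $s(y,r)$ over $B(x,R)$ lies between the sums of $F$ over $B(x,R-r)$ and over $B(x,R)$. By \eqref{folner} and \eqref{lln}, along our subsequence $\avg{s(r)}=\sum_ap_a\E_aF$.

A pair assigned to $y$ either contains $y$ or descends from two distinct children of $y$. Let $K_{bb'}$ be the mean number of ordered pairs of distinct children with types $b,b'$, when the parent has type $a$ with probability $p_a$. Distinct children evolve independently, so that
\begin{equation*}
 \avg{s(r)}=2+\sum_{b,b'}K_{bb'}\sum_{k+k'=r-2}n_k(b)\,n_{k'}(b')
\end{equation*}
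Summing over the radius and using \eqref{nk}, we obtain
\begin{equation}\label{quadratic}
 \avg{v(r)}=\alpha_{\rm eff}\,r^2+O(r)\;,\qquad
 \alpha_{\rm eff}=\frac12\sum_{b,b'}K_{bb'}\,\bar n(b)\,\bar n(b')
\end{equation}
On any infinite tree $v(y,r)>r$, so the growth is linear when $\alpha_{\rm eff}=0$.

Suppose now that the algorithm is deterministic, and let $\mathcal C$ be a recurrent class of $Q$. Every parent of a type in $\mathcal C$ is in $\mathcal C$, so \eqref{stat} yields
\begin{equation*}
 \sum_{a\in\mathcal C}p_a\sum_{b\in\mathcal C}M_{ab}=\sum_{a\in\mathcal C}p_a
\end{equation*}
The inner sums are integers, and they are positive because $\mathcal C$ is irreducible. They must therefore all equal $1$. Hence no type has two children of recurrent types, and $\alpha_{\rm eff}=0$. We have proved the following statement.
\begin{itemize}
\item For every algorithm with finite memory, almost surely, if the tree is infinite and bounded then its average growth function has the form \eqref{quadratic}. One has $\bar d_{\rm c}=2$ if some type of positive density can have two children of recurrent types, and $\bar d_{\rm c}=1$ otherwise. The first case is impossible for a deterministic algorithm. If the limits $R\to\infty$ in \eqref{avdef} do not exist, the statement applies to every sequence of radii along which they do.
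\end{itemize}

\subsection{Infinite memory}

Countably many types suffice to violate the bound. Take a half--line starting at $x$ and link its $n$-th node to the top of a complete binary tree of height $H_n$. Let the $H_n$ be independent, equal to $j$ with probability $w_j$, where $\sum_jw_j2^j<\infty$. A node of the half--line with its binary tree will be called a block. Its mean size $\mu$ is finite.

Almost surely $H_n=o(n)$, so $B(x,R)$ contains all blocks up to the index $R-o(R)$ and meets none beyond $R$. By the law of large numbers $v(x,R)\simeq\mu R$. Thus the tree is bounded and $d_{\rm c}=1$. By the ergodic theorem the averages \eqref{avdef} exist, and $\mu\avg{v(r)}$ is the expected sum of $v(y,r)$ over one block far from $x$.

Pairs of nodes in different blocks contribute at most $2r\mu^2$ to this sum. In a binary tree of height $j$ there are $2^{j-i}$ nodes at $i$ levels above the leaves, and each has at most $C2^{(r+i)/2}$ nodes of that tree within distance $r$. Each of the $2^j$ leaves has at least $2^{\min(\lfloor r/2\rfloor,j)}$. Hence
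\begin{equation*}
 \avg{v(r)}\asymp r+\sum_jw_j\,4^j\min\big(2^{r/2-j},1\big)
\end{equation*}
Let $V$ be any nondecreasing function with $cr\le V(r)\le C2^{r/4}$. Choose $w_j$ proportional to $4^{-j}[V(2j)-V(2j-2)]$, with $V(-2)=0$, so that $\sum_jw_j2^j<\infty$. The terms with $j\le\lceil r/2\rceil$ add up to at least $cV(r)$, those with $j\le r$ to at most $CV(2r)$, and those with $j>r$ to $O(1)$. Therefore
\begin{equation}\label{anygrowth}
 c\,V(r)\le\avg{v(r)}\le C\,V(2r)\qquad(r\ge1)
\end{equation}
In particular $\bar d_{\rm c}$ takes every value in $[1,\infty]$ on bounded trees with coordination at most $3$.

\section{Growth on random trees}\label{growth}

We turn to the trees of section \ref{rtrees}. Throughout this section $r\to\infty$, and $v$ depends on $r$ in any way such that
\begin{equation}\label{admissible}
 v\equiv2\pmod\ell\;,\qquad(1+\delta_0)\,v_{\min}\le v\le(1-\delta_0)\,v_{\max}
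\end{equation}
for some fixed $\delta_0>0$. To prove that a ratio tends to one we may freely pass to subsequences.

\subsection{Recursion rules}

Let $\zeta=\theta+it$ and $G_r(\zeta)=\sum_vP_r(v)e^{\zeta v}$. Let $Y_k$ be the number of nodes in the first $k$ generations of a branch, and $h_k=\E\,e^{\zeta Y_k}$. The spinal decomposition gives
\begin{equation}\label{rec}
 h_0=1\;,\qquad h_{k+1}=e^\zeta g(h_k)\;,\qquad G_r=h_{r+1}\prod_{k=0}^{r-1}e^\zeta g'(h_k)
\end{equation}
For $\theta\le0$ the $h_k$ converge uniformly to $h_*=\E\,e^{\zeta Y_\infty}$, because a branch is almost surely finite. We shall also use $u_k=\log h_k$ and
\begin{equation*}
 \Lambda(u)=\log g(e^u)=u+\alpha u^2+(1-\gamma)\alpha^2u^3+O(u^4)
\end{equation*}
which is increasing and strictly convex on the real axis. In these variables
\begin{equation}\label{recu}
 u_0=0\;,\qquad u_{k+1}=\zeta+\Lambda(u_k)\;,\qquad
 G_r=e^{u_r+u_{r+1}}\,\Pi_r\;,\qquad\Pi_r=\prod_{k<r}\Lambda'(u_k)
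\end{equation}
For any real $\theta$ the probabilities are recovered from
\begin{equation}\label{inv}
 P_r(v)=\frac\ell{2\pi}\int_{-\pi/\ell}^{\pi/\ell}dt\;G_r(\theta+it)\,e^{-(\theta+it)v}
\end{equation}
In each regime we choose $\theta$, rescale $t$ and apply dominated convergence. By Vitali's theorem, Laplace transforms of positive measures that converge on a real interval also converge in the vertical strip over it. It is therefore enough to identify the limit for real arguments.

\subsection{Behavior of the generating function}

For $\theta<0$ we define
\begin{equation*}
 L_-(\theta)=\theta+\log g'(h_*)\;,\qquad A_-(\theta)=h_*\prod_{k\ge0}\frac{g'(h_k)}{g'(h_*)}
\end{equation*}
and for $\theta>0$
\begin{equation*}
 L_+(\theta)=(m+1)\lim_{k\to\infty}\frac{u_k}{m^k}\;,\qquad
 A_+(\theta)=\big(f_{m+1}e^\theta\big)^{-2/(m-1)}\prod_{k\ge0}\frac{\Lambda'(u_k)}m
\end{equation*}
When $\theta$ is small and positive, $u_k$ stays near $0$ for a long time and then escapes. The escape time turns out to be
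\begin{equation*}
 T(\theta)=\frac\pi{2\eps}+\gamma\log\frac1\eps+\frac{1-\gamma}2\;,\qquad\eps=\sqrt{\alpha\theta}
\end{equation*}
With $g_n$ the $n$-th iterate of $g$, the escape itself is described by
\begin{equation}\label{Psi}
 \Psi(w)=\lim_{n\to\infty}g_n\Big(\exp\frac1{\alpha(n-\gamma\log n-w)}\Big)\;,\qquad
 \Psi(w+1)=g(\Psi(w))\;,\qquad\Psi(-\infty)=1
\end{equation}
The existence of these limits and the following five estimates are established in the appendices.

\begin{description}
\item{\bf E1}: Fix $\delta>0$. For $\zeta\ne0$ small enough with $\delta\theta\le|t|$, let $\kappa=\sqrt{-\alpha\zeta}$ with $\text{Re}\,\kappa>0$. Then, uniformly in $r$,
\begin{equation*}
 G_r(\zeta)=\frac{4\,e^{rL_-(\zeta)}}{(1+q_r)^2}\,\big(1+O(\kappa)\big)\;,\qquad
 q_r=e^{-2\kappa r+O(|\kappa|+r|\kappa|^2)}\;,\qquad|1+q_r|\ge c
\end{equation*}
Here $L_-$ is continued as a convergent power series in $\kappa$,
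\begin{equation}\label{Lseries}
 L_-(\zeta)=-2\kappa-2\gamma\kappa^2+O(\kappa^3)
\end{equation}

\item{\bf E2}: Fix $\rho>0$. For $|\theta|$ small enough and $\rho\le|t|\le\pi/\ell$ one has $|G_r(\zeta)|\le Ce^{-cr}$.

\item{\bf E3}: Let $\theta\to0^+$. If $1\ll T-r\ll T$, then $G_r(\theta)\simeq\eps^{-2}(T-r)^{-2}$. If $r-T\to w\in\mathbb R$, then $h_r(\theta)\to\Psi(w)$ and $\theta\,G_r(\theta)\to\Psi(w+1)\Psi'(w)$.

\item{\bf E4}: Let $\theta>0$ stay bounded. The function $L_+$ is twice continuously differentiable, with $L_+'\asymp m^{-T}\eps^{-3}$ and $L_+''\asymp m^{-T}\eps^{-6}$. On $[\theta/2,2\theta]$ the functions $\log L_+''$ and $\log A_+$ have Lipschitz constant $O(\eps^{-3})$. If $U=m^{r-T}\to\infty$, then
\begin{equation*}
 u_r\asymp U\;,\qquad\Pi_r\asymp U\eps^{-2}\;,\qquad G_r(\theta)\simeq m^rA_+(\theta)\,e^{m^rL_+(\theta)}
\end{equation*}

\item{\bf E5}: There is a $\delta>0$ such that, for small $\theta>0$ and $|t|\le\delta\theta$, with $\eta=|t|/\eps^3$ and $W=1+\max(T-r,0)$,
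\begin{align}
 |G_r(\zeta)|&\le C\,G_r(\theta)\,(1+\eta/W)^{-2}\label{damp1}\\
 |G_r(\zeta)|&\le G_r(\theta)\,e^{-cU\min(\eta^2,1)}\qquad\text{if }r\ge T\label{damp2}
\end{align}
For $\theta$ in a compact subset of $(0,\infty)$ and $|t|\le\pi/\ell$ one has $|G_r(\zeta)|\le G_r(\theta)\exp(-c\,m^rt^2)$.
\end{description}

From now on $\delta$ is the constant of {\bf E5}. Combining {\bf E1} and {\bf E2}, for small $\theta\ge0$ we have
\begin{equation}\label{outer}
 |G_r(\zeta)|\le Ce^{-cr\sqrt{|t|}}\qquad\text{for }\delta\theta\le|t|\le\pi/\ell
\end{equation}
The integral of $|G_r|$ over this {\em outer range} is therefore $O(r^{-2})$.

\subsection{Small and typical volumes}

The function $e^{L_-(\zeta)}=e^\zeta g'(h_*)$ equals $\E\,e^{\zeta X}$, where $X$ counts one node of the spine together with its whole branches. The size of a branch takes the value $1$ and every value $z$ with $f_z>0$, so $X$ has lattice span $\ell$. Its minimum is $z_0-1$ and its mean is infinite. Thus $L_-'$ increases strictly from $z_0-1$ to $\infty$ on $(-\infty,0)$.

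Suppose $v\ll r^2$. Define $\theta<0$ by $rL_-'(\theta)=v$ and put $\sigma^2=rL_-''(\theta)$. By \eqref{admissible} we may assume that $\theta$ has a finite limit.

If this limit is negative, we use $|h_k-h_*|\le2e^{\theta k}$, which holds because $Y_k\ne Y_\infty$ forces $Y_k\ge k$. It shows that $G_re^{-rL_-}\to A_-$ uniformly in a complex neighborhood of the limit. Together with $|\E\,e^{\zeta X}|\le e^{L_-(\theta)-ct^2}$ it also gives $|G_r(\zeta)|\le Ce^{rL_-(\theta)-crt^2}$ for $|t|\le\pi/\ell$. In the variable $\sigma t$ the normalized integrand of \eqref{inv} is therefore dominated and tends to a Gaussian.

If $\theta\to0$, let $\kappa_0=\sqrt{-\alpha\theta}$. From \eqref{Lseries},
\begin{equation}\label{kappa0}
 \kappa_0\simeq\frac{\alpha r}v\;,\qquad\sigma^2\simeq\frac{\alpha^2r}{2\kappa_0^3}
\end{equation}
so that $r\kappa_0\to\infty$, $\sigma|\theta|\to\infty$ and $\sigma\le Cr^2$. Moreover $L_-'''(\zeta)=O(L_-''(\theta)/|\theta|)$ for $|t|\le|\theta|/2$. By {\bf E1}, which also gives $A_-(0^-)=4$, the limit is again Gaussian.

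For the domination we split the range in three. If $|t|\le c_1|\theta|$ with $c_1$ small, Taylor's formula gives $r\,\text{Re}\,[L_-(\zeta)-L_-(\theta)]\le-\sigma^2t^2/4$. If $c_1|\theta|\le|t|\le\rho$, then $\text{Re}\,\kappa-\kappa_0\ge c|\kappa|$. For small $\rho$ the same quantity is then at most $-cr\sqrt{|t|}\le-c\sqrt{\sigma|t|}$. The range $|t|\ge\rho$ is negligible by {\bf E2}, since $L_-(\theta)\to0$. In both cases we conclude that
\begin{equation}\label{resI}
 P_r(v)\simeq\frac{\ell\,A_-(\theta)}{\sqrt{2\pi rL_-''(\theta)}}\;e^{rL_-(\theta)-\theta v}\;,
 \qquad rL_-'(\theta)=v\;,\qquad\text{for }v\ll r^2
\end{equation}

For $v\asymp r^2$ we take $\theta=0$. By {\bf E1}, $G_r(-\xi/\alpha r^2)\to\cosh^{-2}\sqrt\xi$ for imaginary $\xi$, and \eqref{outer} provides the domination. The product formula for $\cosh$ exhibits $\Phi$ as the density of a sum of independent exponential variables, so $\Phi>0$ on $(0,\infty)$. Hence
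\begin{equation}\label{resII}
 P_r(v)\simeq\frac\ell{\alpha r^2}\,\Phi\Big(\frac v{\alpha r^2}\Big)\qquad\text{for }v\asymp r^2
\end{equation}

\subsection{The second scaling regime}

For $r^2\ll v=O(r^3)$ the relevant values of $\theta$ are those with escape time close to $r$. We set
\begin{equation*}
 r_*=r-\gamma\log\frac{2r}\pi-\frac{1-\gamma}2\;,\qquad
 \theta_r=\frac{\pi^2}{4\alpha r_*^2}\;,\qquad N=\frac{2\alpha r^3}{\pi^2}
\end{equation*}
Then $T(\theta_r)=r+o(1)$, and $T'(\theta)\simeq-N$ whenever $\theta\simeq\theta_r$.

Suppose first that $v\ll N$. For fixed $w<0$ we have $T(\theta_r+w/v)-r\simeq|w|N/v$, which diverges but is $o(r)$. By {\bf E3},
\begin{equation*}
 G_r\Big(\theta_r+\frac wv\Big)\simeq\frac{v^2}{\alpha\theta_rN^2}\,\frac1{w^2}
\end{equation*}
We integrate along $\text{Re}\,w=-1$. There $W\asymp N/v$ and $\eta/W\asymp v|t|$, so \eqref{damp1} provides the domination. The outer range is negligible because $r^{-2}\ll v/r^4$. Since $w^{-2}=\int_0^\infty d\xi\,\xi e^{w\xi}$, inversion at $\xi=1$ gives
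\begin{equation}\label{IIIa}
 P_r(v)\simeq\frac{\ell\,v}{\alpha\theta_rN^2}\,e^{-\theta_rv}
\end{equation}

Suppose next that $v/N\to\xi>0$. By {\bf E3}, $\theta_rG_r(\theta_r+w/N)\to\Psi(w+1)\Psi'(w)$ for all $w$. The limit is the Laplace transform of a positive measure on $[0,\infty)$. It is integrable on the imaginary axis by \eqref{damp1}, in which now $W\asymp1$. The measure thus has a continuous density, and we define $\Omega$ by
\begin{equation}\label{Omega}
 \frac1\alpha\int_0^\infty d\xi\;\xi\,\Omega(\xi)\,e^{w\xi}=\Psi(w+1)\,\Psi'(w)
\end{equation}
We integrate along $\text{Re}\,w=0$. The outer range is negligible because $\theta_rNr^{-2}\to0$, and we get
\begin{equation}\label{IIIb}
 P_r(v)=\frac{\ell\,v}{\alpha\theta_rN^2}\,e^{-\theta_rv}\,\big[\Omega(\xi)+o(1)\big]
\end{equation}
Letting $\xi\to0$ slowly with $r$ and comparing with \eqref{IIIa} shows that $\Omega(0^+)=1$.

It remains to see that $\Omega$ never vanishes. Being the limit of $h_r(\theta_r+w/N)$, the function $\Psi$ has the form $1+\int e^{w\xi}\omega(d\xi)$, with $\omega$ a positive measure on $(0,\infty)$. Equations \eqref{Omega} and \eqref{Psi} become the convolution identities
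\begin{equation}\label{conv}
 \frac{\xi\,\Omega}\alpha=\xi\omega+(e^\xi\omega)*(\xi\omega)\;,\qquad
 (e^\xi-1)\,\omega=\sum_{j=2}^m\frac{g^{(j)}(1)}{j!}\,\omega^{*j}
\end{equation}
By the first, $\omega$ has a density not exceeding $\Omega/\alpha$. The convolution in that identity is then continuous and $O(\xi^2)$ near $0$, so $\omega$ is continuous with $\omega(0^+)=1/\alpha$. By the second, $(e^\xi-1)\omega\ge\alpha\,\omega*\omega$, so $\omega$ cannot have a first zero. Hence $\Omega\ge\alpha\omega>0$, and \eqref{IIIa} and \eqref{IIIb} combine into
\begin{equation}\label{resIII}
 P_r(v)\simeq\ell\,\frac{\pi^2v}{\alpha^2r^4}\;\Omega\Big(\frac{\pi^2v}{2\alpha r^3}\Big)\,
 \exp\Big(-\frac{\pi^2v}{4\alpha r_*^2}\Big)\qquad\text{for }r^2\ll v=O(r^3)
\end{equation}

\subsection{Large volumes}

For $u\ge0$ we have $mu+\log f_{m+1}\le\Lambda(u)\le mu$, so that $L_+(\theta)=\frac{m+1}{m-1}\theta+O(1)$. With {\bf E4} this shows that $L_+'$ increases strictly from $0$ to $\frac{m+1}{m-1}$. Suppose $v\gg r^3$. Define $\theta>0$ by $m^rL_+'(\theta)=v$ and put $\sigma^2=m^rL_+''(\theta)$. By \eqref{admissible} $\theta$ is bounded, and {\bf E4} gives
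\begin{equation}\label{vU}
 v\asymp U\eps^{-3}\;,\qquad\sigma\asymp U^{1/2}\eps^{-3}
\end{equation}
We claim that $U\to\infty$. This is clear if $\theta$ stays away from $0$. If $\theta\to0$, then $v\asymp m^{r-T}T^3$, and an upper bound on $r-T$ would imply $v=O(r^3)$.

Thus $1/\sigma\ll\eps^3$, and by {\bf E4}, for real $w$,
\begin{equation*}
 \frac{G_r(\theta+w/\sigma)}{G_r(\theta)}\,e^{-wv/\sigma}\to e^{w^2/2}
\end{equation*}
If $\theta$ stays away from $0$, the last part of {\bf E5} provides the domination. If $\theta\to0$, \eqref{damp2} provides it for $\eta\le1$. The rest of the range contributes to $\sigma\int dt\,|G_r(\zeta)|/G_r(\theta)$ at most
\begin{equation*}
 CU^{1/2}\int_1^\infty d\eta\,\min\big(e^{-cU},\eta^{-2}\big)+\frac{C\sigma}{r^2\,\Pi_r}
\end{equation*}
The first term tends to zero with $1/U$. The second is $O(1/\eps r^2)=O(1/r)$, because $1/\eps\asymp T\le r$. Therefore
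\begin{equation}\label{resIV}
 P_r(v)\simeq\frac{\ell\,m^{r/2}A_+(\theta)}{\sqrt{2\pi L_+''(\theta)}}\;e^{m^rL_+(\theta)-\theta v}\;,
 \qquad m^rL_+'(\theta)=v\;,\qquad\text{for }v\gg r^3
\end{equation}

\subsection{Range of validity of the scaling form}

Inserting \eqref{Lseries} and \eqref{kappa0} in \eqref{resI}, we find for $r\ll v\ll r^2$
\begin{equation}\label{lower}
 P_r(v)\simeq\ell\,\frac{4\,\alpha^{1/2}r}{\pi^{1/2}v^{3/2}}\,
 \exp\Big[-\frac{\alpha r^2}v-\frac{2\gamma\alpha^2r^3}{v^2}+O\Big(\frac{r^4}{v^3}\Big)\Big]
\end{equation}
In \eqref{resIII} we have $r_*^{-2}=r^{-2}+2\gamma r^{-3}\log r+O(r^{-3})$. Let $\mathcal R$ be the ratio of $P_r(v)$ to the right side of \eqref{resII}. Comparison with \eqref{DDtails} shows that $\mathcal R\to1$ for $r^{3/2}\ll v\ll r^3/\log r$. At the two ends, for any constant $a>0$,
\begin{equation*}
 \mathcal R\to
 \begin{cases}
 e^{-2\gamma\alpha^2/a^2}&\text{for }v\simeq a\,r^{3/2}\\[1mm]
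 e^{-\pi^2\gamma a/(2\alpha)}&\text{for }v\simeq a\,r^3/\log r
 \end{cases}
\end{equation*}
We conclude the following.
\begin{itemize}
\item If $\gamma\ne0$, the scaling form \eqref{resII} holds uniformly on an interval $[v_-(r),v_+(r)]$ containing $r^2$ if and only if $v_-\gg r^{3/2}$ and $v_+\ll r^3/\log r$. If $\gamma=0$, it holds at least for $r^{4/3}\ll v\ll r^3$.
\end{itemize}
For instance, $\gamma=1$ whenever the maximal coordination is $3$.

Finally, let $r^3\ll v\ll m^r$. Then $\theta\to0$, and \eqref{vU} gives $T\simeq r-\log_mv$, while $\theta\simeq\pi^2/(4\alpha T^2)$. By {\bf E4} and \eqref{resIV}, $\log P_r(v)=-\theta v+O(U+\log T)$, with $\theta v\asymp UT$. This proves \eqref{logtail} in this range. For $r^2\log r\ll v=O(r^3)$ it follows from \eqref{resIII}.

\appendix

\section{Orbits attracted by a fixed point}

We first prove {\bf E1}. In the region considered, $\text{Re}\,\kappa\ge c|\kappa|$ with $c$ depending on $\delta$. With $y=\alpha u$, the fixed point equation $u=\zeta+\Lambda(u)$ reads $y^2[1+(1-\gamma)y+O(y^2)]=\kappa^2$. Its two small solutions are analytic in $\kappa$:
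\begin{equation*}
 \alpha u_\pm=\pm\kappa-\tfrac12(1-\gamma)\kappa^2+O(\kappa^3)
\end{equation*}
Expanding $\log\Lambda'(u_-)$ gives the series \eqref{Lseries}. We set
\begin{equation}\label{qdef}
 q_k=\frac{u_k-u_-}{u_+-u_k}\;,\qquad\text{that is}\qquad u_k-u_-=(u_+-u_-)\,\frac{q_k}{1+q_k}
\end{equation}
so that $q_0=1+O(\kappa)$. The difference quotient of $\Lambda$ between small $u$ and $u'$ is $1+\alpha(u+u')+O(|u|^2+|u'|^2)$. Hence, as long as $|u_k|\le K|\kappa|$ for a large constant $K$,
\begin{equation*}
 q_{k+1}=q_k\exp\big[-2\kappa+O(K^2|\kappa|^2)\big]
\end{equation*}
For small $\kappa$ the accumulated exponent $w$ stays in a sector $\text{Re}\,w\le-c|w|$, on which $|1+e^w|$ has a positive lower bound depending only on $\delta$. Thus $|1+q_{k+1}|\ge c$. By \eqref{qdef}, $|u_{k+1}|\le K|\kappa|$ if $K$ was chosen large in terms of $\delta$. By induction these bounds hold for all $k$. In particular $u_k\to u_-$, so $\log\Lambda'(u_-)$ agrees with $L_-$ on the negative axis.

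Both $\Lambda'(u_k)/\Lambda'(u_-)$ and $[(1+q_k)/(1+q_{k+1})]^2$ are equal to
\begin{equation*}
 1+\frac{4\kappa\,q_k}{1+q_k}+O\big(|\kappa|^2|q_k|\big)
\end{equation*}
Since $\sum_k|q_k|=O(1/|\kappa|)$, the product $\Pi_r/\Lambda'(u_-)^r$ telescopes to $4(1+q_r)^{-2}(1+O(\kappa))$. With \eqref{recu} this is {\bf E1}.

We now prove {\bf E2}. The size of a branch has span $\ell$, so there is an $a>0$ with $|h_*(it)|\le1-2a$ for $\rho\le|t|\le\pi/\ell$. On the disc of radius $a$ around $h_*(it)$ we have $|g'|\le g'(1-a)<1$. The map $h\mapsto e^{it}g(h)$ fixes the center and contracts this disc, so $h\mapsto e^\zeta g(h)$ maps the disc into itself for small $|\theta|$. By uniform convergence at $\theta=0$ and continuity in $\theta$, $h_k(\zeta)$ enters the disc after a bounded number of steps. All later factors of the product in \eqref{rec} have modulus at most $e^\theta g'(1-a)\le e^{-c}$, which gives {\bf E2}.

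\section{Escaping orbits}

\subsection{The slow passage}

Let $\zeta=\theta>0$ be small, and set $y_k=\alpha u_k$ and $D=\eps^2+y^2$. One step of \eqref{recu} increases $y$ by
\begin{equation*}
 \Delta=D+(1-\gamma)y^3+O(y^4)
\end{equation*}
Fix a small constant $b$, and take $\eps\le b/2$. For $0\le y\le4b$ we have $\Delta\asymp D$, so sums along the orbit compare with integrals in $dy/D$. In particular $\sum_{k<n}D_k\asymp y_n$. Define
\begin{equation*}
 \mathcal T_\eps(y)=-\frac1\eps\arctan\frac\eps y+\frac\gamma2\log D-\frac{(1-\gamma)\,\eps^2}{2D}
\end{equation*}
Then $\mathcal T_\eps(0)=-T$ and
\begin{equation*}
 \mathcal T_\eps'=\frac{1+y}D-\frac{(1-\gamma)y^3}{D^2}\;,\qquad
 \mathcal T_\eps''=-\frac{2y}{D^2}+O(D^{-1})\;,\qquad\mathcal T_\eps'''=O(D^{-2})
\end{equation*}
Hence $\mathcal T_\eps'\Delta=1+y+O(D)$ and $\frac12\mathcal T_\eps''\Delta^2=-y+O(D)$. Also, both $\Lambda'(y/\alpha)$ and $D(y+\Delta)/D(y)$ equal $1+2y+O(D)$. We obtain the one--step estimates
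\begin{equation}\label{onestep}
 \mathcal T_\eps(y+\Delta)-\mathcal T_\eps(y)=1+O(D)\;,\qquad
 \Lambda'(y/\alpha)=\frac{D(y+\Delta)}{D(y)}\,\big(1+O(D)\big)
\end{equation}
Accumulating them, for $y_n\le4b$ we get
\begin{equation}\label{passage}
 n-T=\mathcal T_\eps(y_n)+O(y_n)\;,\qquad
 \Pi_n=\frac{D_n}{\eps^2}\big(1+O(y_n)\big)\;,\qquad T-n\asymp D_n^{-1/2}
\end{equation}
The third relation follows from the first, because $\arctan(\eps/y)=\arcsin(\eps/\sqrt D)$ and $b$ is small. If $1\ll T-r\ll T$, then $\eps\ll y_r\ll1$ and $T-r\simeq1/y_r$. This proves the first part of {\bf E3}.

The last index $n_0$ with $y_{n_0}\le b$ satisfies $0<T-n_0\le C$. From there on $\Lambda'(u_k)\ge1+c$ and $u_{k+1}\ge(1+c)u_k$. For $u\ge0$,
\begin{equation}\label{large}
 \Lambda(u)=mu+\log f_{m+1}+O(e^{-u})\;,\qquad\Lambda'(u)=m+O(e^{-u})\;,\qquad\Lambda''(u)=O(e^{-u})
\end{equation}
The relative corrections to $u_{k+1}=mu_k$ and $\Pi_{k+1}=m\Pi_k$ are therefore summable, and
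\begin{equation}\label{after}
 u_n\asymp m^{n-T}\;,\qquad\Pi_n\asymp\eps^{-2}m^{n-T}\qquad(n\ge n_0)
\end{equation}
Together with \eqref{passage} this gives
\begin{equation}\label{Gbefore}
 G_n(\theta)\asymp\eps^{-2}(1+T-n)^{-2}\qquad(0\le n\le T)
\end{equation}

\subsection{The escape}

The estimates \eqref{onestep} persist at $\eps=0$, with $\mathcal T_0(y)=-1/y+\gamma\log y$. For $u>0$ let $\hat y_n/\alpha$ be the $n$-th preimage of $u$ under $\Lambda$. These numbers decrease to $0$ and $\sum_{k>n}\hat y_k^2=O(\hat y_n)$. By \eqref{onestep}, $\mathcal T_0(\hat y_n)+n$ converges locally uniformly in $u$, and its derivative converges locally uniformly to a positive function. The limit $\mathcal F$ is the Fatou coordinate. It satisfies $\mathcal F(\Lambda(u))=\mathcal F(u)+1$ and, for small $u$,
\begin{equation*}
 \mathcal F(u)=\mathcal T_0(\alpha u)+O(u)\;,\qquad\mathcal F'(u)=\frac{1+O(u)}{\alpha u^2}
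\end{equation*}
So $\mathcal F$ is a $C^1$ diffeomorphism of $(0,\infty)$ onto $\mathbb R$. Call its inverse $\psi$. For $1/y=n-\gamma\log n-w$ we have $\mathcal T_0(y)=w-n+o(1)$. This proves \eqref{Psi}, with $\Psi=e^\psi$.

Now let $\theta\to0$ and $r-T\to w$. Fix a small $a>0$ and let $j$ be the first index with $u_j\ge a$. Along a subsequence, $u_j\to u\in[a,2a]$, and by \eqref{passage} we may take $r-j$ to be a fixed positive integer. The same equation gives, in the limit,
\begin{equation*}
 j-T=\mathcal F(u)+O(a)\;,\qquad\theta\,\Pi_j=\frac{1+O(a)}{\mathcal F'(u)}
\end{equation*}
The remaining $r-j$ steps converge to iterations of $\Lambda$. By the functional equation for $\mathcal F$ and the chain rule, the limit points of $u_r$ and $\theta\Pi_r$ are $\psi(w+O(a))$ and $(1+O(a))\,\psi'(w+O(a))$. Since $a$ is arbitrary, $u_r\to\psi(w)$ and $\theta\Pi_r\to\psi'(w)$. With \eqref{recu} this completes {\bf E3}.

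\subsection{Derivatives with respect to $\theta$}

Differentiating \eqref{recu} and solving the resulting linear recursions, we find
\begin{equation*}
 \frac{u_n'}{\Pi_n}=\sum_{k=1}^n\frac1{\Pi_k}\;,\qquad
 \frac{u_n''}{\Pi_n}=\sum_{k<n}\frac{\Lambda''(u_k)\,u_k'^2}{\Pi_{k+1}}\;,\qquad
 \frac{u_n'''}{\Pi_n}=\sum_{k<n}\frac{3\Lambda''(u_k)\,u_k'u_k''+\Lambda'''(u_k)\,u_k'^3}{\Pi_{k+1}}
\end{equation*}
By \eqref{passage} and \eqref{after} the first sum is at most $C\eps^2\int_0^\infty dy/D^2=C/\eps$, and it is of this order once $y_n\ge\eps/2$. Using also \eqref{large},
\begin{equation*}
 \sum_{k<n}\Lambda''(u_k)\,\Pi_k\asymp\frac{\min(y_n,1)}{\eps^2}\;,\qquad
 \sum_k\Lambda''(u_k)\,\Pi_k^2\le\frac C{\eps^4}
\end{equation*}
If $y_n\ge\eps$, the terms with $y_k\ge\eps/2$ make up a fixed fraction of the first of these sums. Moreover $|\Lambda'''|\le m\Lambda''$, since these are cumulants of a variable with values in $[0,m]$. Thus $u_n'\le C\Pi_n/\eps$ and $u_n''\le C\Pi_n/\eps^4$ for all $n$, and for $y_n\ge\eps$
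\begin{equation}\label{derivs}
 u_n'\asymp\frac{\Pi_n}\eps\;,\qquad u_n''\asymp\frac{\Pi_n\min(y_n,1)}{\eps^4}\;,\qquad
 |u_n'''|\le\frac{C\,\Pi_n}{\eps^7}\;,\qquad0\le(\log\Pi_n)'\le\frac C{\eps^3}
\end{equation}
For $\theta$ in a compact subset of $(0,\infty)$ there is no slow passage, and \eqref{after} and \eqref{derivs} hold for all $n\ge2$ by the same computation.

Put $\beta=(\theta+\log f_{m+1})/(m-1)$. By \eqref{large}, $u_{k+1}+\beta=m(u_k+\beta)+O(e^{-u_k})$. So the limit defining $L_+$ exists, and
\begin{equation*}
 u_r+u_{r+1}=m^rL_+-2\beta+O(e^{-u_r})
\end{equation*}
Likewise $\Pi_r/m^r$ converges, with relative error $O(e^{-u_r})$. This gives the formula for $G_r$ in {\bf E4}. By \eqref{after} and \eqref{derivs}, the functions $u_n/m^n$ have locally bounded third derivatives, so they converge together with their first two derivatives. The other assertions of {\bf E4} follow by letting $n\to\infty$ in \eqref{derivs}.

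\section{Decay along vertical lines}

To prove {\bf E5} we show that $|h_n(\zeta)|$ falls below $h_n(\theta)$ at one suitable step. We then propagate this loss with the inequalities
\begin{equation}\label{modulus}
 |h_{k+1}(\zeta)|\le e^\theta g(|h_k(\zeta)|)\;,\qquad|g'(h)|\le g'(|h|)
\end{equation}
Below, $u_k$ and $y_k$ refer to the real parameter $\theta$.

Let $\eps\le y_n\le b$ and $S=y_n/\eps^3$. Let $Y$ be distributed as $Y_n$ reweighted by $e^{\theta Y_n}$. By \eqref{derivs} its variance is $u_n''\asymp y_nS^2$. When the parameter increases from $\theta$ to $\theta+c_1/S\le2\theta$, the derivative of $y_n$ is at most $Cy_nS$ until $y_n$ has doubled. For small $c_1$ it therefore does not double. This means that $\E\,e^{c_1Y/S}\le1+Cy_n$, and hence $\E\,Y^4\le Cy_nS^4$. Applying $\cos a\le1-a^2/2+a^4/24$ to the difference of two independent copies of $tY$, we get
\begin{equation*}
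 \Big|\frac{h_n(\zeta)}{h_n(\theta)}\Big|^2\le1-t^2u_n''+\frac{t^4}{12}\,\E\,Y^4\le1-c\,y_n(St)^2
 \qquad\text{for }S|t|\le c_2
\end{equation*}
with $c_2$ a small constant.

Set $\delta=\alpha c_2/2$. Given $|t|\le\delta\theta$, let $n$ be the last index with $y_n\le\min(b,c_2/\eta)$. This minimum is at least $2\eps$, and $y_n$ is at least half of it. So $y_n\ge\eps$, $T-n\asymp1/y_n\asymp1+\eta$, and $S|t|=y_n\eta\le c_2$. We conclude that
\begin{equation}\label{loss}
 \log|h_n(\zeta)|\le(1-\lambda_n)\,u_n\;,\qquad\lambda_n=c\min(\eta^2,1)<1
\end{equation}

By convexity $\Lambda((1-\lambda)u)\le(1-\lambda)\Lambda(u)$. With \eqref{modulus}, the inequality in \eqref{loss} thus extends to all $k\ge n$, with $\lambda_{k+1}=\lambda_k(1-\theta/u_{k+1})$. Here $\theta/u_k\le1/2$ for $k\ge2$, and
\begin{equation*}
 \sum_{k>n}\frac\theta{u_k}\le C\eps^2\int_\eps^\infty\frac{dy}{yD}+C\eps^2\le C
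\end{equation*}
so that $\lambda_k\ge c\lambda_n$. For $r\ge T$ we use this bound on the factor $h_{r+1}$ of \eqref{rec}, and bound the other factors by their values at $t=0$. By \eqref{after} this gives \eqref{damp2}. For $\theta$ in a compact set we have $|g(e^\zeta)|\le g(e^\theta)e^{-ct^2}$ for $|t|\le\pi/\ell$. The same argument, started at $n=2$ with $\lambda_2=ct^2$, gives the last part of {\bf E5}.

The bound \eqref{damp1} is trivial unless $\eta\ge KW$ with $K$ large, and in that case $n\le r$. Let $j=\lfloor c_3/y_n\rfloor\asymp\eta$, with $c_3$ small. Then $j\le n$, because $y_n\ge\eps$ requires $n\ge c/\eps$. Also
\begin{equation*}
 y_{n-j}\ge y_n-Cj\,y_n^2\ge(1-\lambda_n)\,y_n
\end{equation*}
Thus \eqref{loss} delays the orbit by $j$ steps: by \eqref{modulus}, $|h_k(\zeta)|\le h_{k-j}(\theta)$ for all $k\ge n$. Inserting this in \eqref{rec},
\begin{equation*}
 |G_r(\zeta)|\le G_{r-j}(\theta)\prod_{k=n-j}^{n-1}e^\theta g'(h_k(\theta))\le C\,G_{r-j}(\theta)
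\end{equation*}
since each of the $j$ factors is $1+O(y_n)$.

It remains to compare $G_{r-j}(\theta)$ with $G_r(\theta)$. If $r\le T$, \eqref{Gbefore} gives \eqref{damp1} at once. If $T<r\le T+j/2$, then $G_{r-j}(\theta)\le C(\eps j)^{-2}\le Cj^{-2}G_r(\theta)$. If $r>T+j/2$, we use $G_{k+1}(\theta)/G_k(\theta)\ge\Lambda'(u_k)$, which is at least $1$ for all $k$ and at least $1+c$ for $k\ge T$. The ratio $G_{r-j}(\theta)/G_r(\theta)$ is then exponentially small in $j$. This completes the proof of {\bf E5}.

\begin{thebibliography}{99}

\bibitem{DD} C.~Destri and L.~Donetti, {\em On the growth of bounded trees}, arXiv:cond-mat/0112394.

\bibitem{BS} I.~Benjamini and O.~Schramm, {\em Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. {\bf 6}, no.~23 (2001).

\bibitem{KW} G.~Kontogeorgiou and M.~Winter, {\em (Random) trees of intermediate volume growth}, arXiv:2212.01883.

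\bibitem{Timar} \'A.~Tim\'ar, {\em A stationary random graph of no growth rate}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 50}, 1161 (2014).

\bibitem{AFH} M.~Abert, M.~Fraczyk and B.~Hayes, {\em Growth dichotomy for unimodular random rooted trees}, arXiv:2312.04611.

\bibitem{Pakes} A.~G.~Pakes, Adv. Appl. Probab. {\bf 3}, 176 (1971); J. Austral. Math. Soc. {\bf 13}, 277 (1972).

\bibitem{Pagnard} C.~Pagnard, {\em Local limits of Markov branching trees and their volume growth}, arXiv:1608.06968.

\bibitem{BK} M.~T.~Barlow and T.~Kumagai, {\em Random walk on the incipient infinite cluster on trees}, arXiv:math/0503118.

\bibitem{CK} D.~A.~Croydon and T.~Kumagai, {\em Random walks on Galton--Watson trees with infinite variance offspring distribution conditioned to survive}, arXiv:1210.6193.

\bibitem{Mellein} B.~Mellein, Rev. Colombiana Mat. {\bf 16}, 31 (1982).

\bibitem{NV} S.~V.~Nagaev and V.~I.~Vakhtel, Discrete Math. Appl. {\bf 13}, 1 (2003).

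\bibitem{SW} S.~Sharipov and V.~Wachtel, {\em Lower deviations for branching processes with immigration}, arXiv:2406.18724.

\bibitem{STW} S.~Sharipov, A.~Tarasov and V.~Wachtel, {\em Local limit theorem for branching processes with immigration}, arXiv:2611.19363.

\bibitem{FO82} P.~Flajolet and A.~M.~Odlyzko, {\em The average height of binary trees and other simple trees}, J. Comput. System Sci. {\bf 25}, 171 (1982).

\bibitem{FO84} P.~Flajolet and A.~M.~Odlyzko, {\em Limit distributions for coefficients of iterates of polynomials with applications to combinatorial enumerations}, Math. Proc. Cambridge Philos. Soc. {\bf 96}, 237 (1984).

\bibitem{Douady} A.~Douady, {\em Does a Julia set depend continuously on the polynomial?}, Proc. Sympos. Appl. Math. {\bf 49}, 91 (1994).

\bibitem{Shishikura} M.~Shishikura, {\em Bifurcation of parabolic fixed points}, in {\em The Mandelbrot Set, Theme and Variations} (Cambridge University Press, 2000).

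\bibitem{Kesten} H.~Kesten, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 22}, 425 (1986).

\bibitem{Aldous} D.~Aldous, Ann. Appl. Probab. {\bf 1}, 228 (1991).

\end{thebibliography}

\end{document}
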